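\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}

\title{Optimal overlap bounds for low-degree testing\\ in the Morris class and beyond}
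\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kunisky (2020) bounded the low-degree likelihood ratio in the Morris class of exponential families in terms of the $z$-score overlap. Compared with the exact formula for Gaussian noise, that bound loses a factor in the signal strength that grows with the degree. Later work removed the loss for dilute signals. We treat arbitrary signals with bounded entries, and find that the loss is a constant that can be computed exactly.
\begin{enumerate}
\item If the variance function has quadratic coefficient $v\ge0$ and the squared $z$-scores are at most $T<1/v$, then $\EE\exp^{\le D}(r)\le\|L^{\le D}\|^2\le\EE\exp^{\le D}(\Lambda r)$ for every prior and every degree $D$. Here $r$ is the overlap and $e^{\Lambda T}-1-\Lambda T=(1-vT)^{-1/v}-1-T$. A reversed statement holds for binomial families, with a constant factor lost in the degree.
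\item The constant $\Lambda$ is optimal for every $v$ and $T$, and the range $T<1/v$ cannot be enlarged. So channel universality holds in the Morris class up to an explicit constant, it fails beyond that constant, and for Bernoulli observations it fails for every constant.
\item For general smooth channels and signals with small entries, the optimal constants for comparison with Gaussian noise are determined by the $2\times2$ Bhattacharyya matrix, and not by the Fisher information alone.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

The low-degree method predicts the computational cost of a hypothesis testing problem from the degree that a polynomial needs in order to solve it \cite{HS17,Hop18,KWB19}. The prediction is a heuristic with known counterexamples (see, e.g., \cite{Mao26}), but it matches the best known algorithms on many natural problems. It is easiest to work out when a random signal is observed under additive Gaussian noise, because the answer then depends only on the inner product of two independent copies of the signal. We ask how much of this Gaussian calculation survives a change of noise when \emph{nothing} is known about the signal except a bound on its entries.

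Kunisky \cite{Kun20} compared the exponential families of the Morris class with the Gaussian one, as did \cite{BBKMW21} for Bernoulli observations. He showed that these families are ordered by difficulty, and asked whether the ordering is strict or whether \emph{channel universality} holds. In \cite{Kun24} he then proved universality for a much wider class of channels: up to constant factors, the performance of low-degree tests depends only on the Fisher information. That theorem requires a \emph{dilute} signal, whose $N$ entries have size about $N^{-1/4}$ or less in an averaged sense; in particular, its $\ell^4$ norm is bounded.

Diluteness excludes many sparse problems. For instance, a $k\times k$ spike in an $n\times n$ matrix has entries of size $\sqrt n/k$ at the spectral threshold, and the fourth power of its $\ell^4$ norm is $n^2/k^2$. Average-case reductions between noise models \cite{BBH19,LBP25} can handle such signals and apply to all efficient algorithms, but they are either specific to a prior or typically lose logarithmic factors in the signal strength. We will give comparisons that hold for every prior, and determine the smallest loss with which this is possible.

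\subsection{The Morris class}

A \emph{natural exponential family (NEF)} consists of the exponential tilts of a probability measure on $\RR$. We write $\rho_\mu$ for its member with mean $\mu$, and $V(\mu)$ for the variance of $\rho_\mu$. The \emph{Morris class} consists of those families (NEF-QVFs) for which $V$ is a polynomial of degree at most two. Only the coefficient $v$ of $\mu^2$ will matter to us. By the classification in \cite{Mor82}, it lies in
\[
\sV:=[0,\infty)\cup\{-1/m: m=1,2,\dots\}.
\]
Up to affine maps, $v=0$ for the Gaussian and Poisson families, $v>0$ for the gamma, negative binomial and generalized hyperbolic secant families, and $v=-1/m$ for the binomial family with $m$ trials.

\begin{definition}[Kin-spiked model \cite{Kun20}]
Fix an NEF-QVF, null means $\mu_1,\dots,\mu_N$, and a random vector of means $\bx\in\RR^N$. Under $\QQ$, the observations $y_i\sim\rho_{\mu_i}$ are independent. Under $\PP$, the observations $y_i\sim\rho_{x_i}$ are independent given $\bx$. The \emph{$z$-scores} are $z_i:=(x_i-\mu_i)/\sqrt{V(\mu_i)}$, and the \emph{overlap} is $r:=\la\bz^1,\bz^2\ra$.
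\end{definition}
\noindent
Here and below, superscripts $1$ and $2$ on a random vector denote independent copies. A sequence of tests achieves \emph{strong detection} if its error probabilities under $\PP$ and $\QQ$ both tend to zero.

\subsection{The low-degree likelihood ratio}

Let $L=d\PP/d\QQ$. The norm of the \emph{low-degree likelihood ratio} is
\[
\|L^{\le D}\|=\sup\{\EE_\PP H:\ H\in\RR[\by],\ \deg H\le D,\ \EE_\QQ H^2\le1\},
\]
and its boundedness along a sequence of problems is the usual evidence that degree $D$ does not suffice for strong detection. For $v\in\sV$, set
\[
c_k(v):=\frac1{k!}\prod_{j=0}^{k-1}(1+vj),\qquad f(t;v):=(1-vt)^{-1/v},\qquad g(t;v):=f(t;v)-1-t,
\]
with $f(t;0):=e^t$, and $f(t;v):=+\infty$ when $v>0$ and $vt\ge1$. The $c_k(v)$ are the Taylor coefficients of $f(\cdot\,;v)$. They are non-negative and non-decreasing in $v\in\sV$. A superscript $\le D$ on a power series denotes truncation at degree $D$. We start from the following expansion in orthogonal polynomials.

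\begin{proposition}[{\cite[Section 3]{Kun20}}]\label{prop:formula}
In a kin-spiked model with bounded $z$-scores, for $D\in\NN\cup\{\infty\}$,
\begin{equation}\label{eq:A}
\|L^{\le D}\|^2=\sA_v^{\le D}(\bz):=\sum_{\bk\in\NN^N,\ |\bk|\le D}\ \prod_{i=1}^N c_{k_i}(v)\cdot\Big(\EE\prod_{i=1}^N z_i^{k_i}\Big)^2 .
\end{equation}
In particular, $\sA_0^{\le D}(\bz)=\EE\exp^{\le D}(r)$, and $\sA_v^{\le D}(\bz)$ is non-decreasing in $v$.
\end{proposition}

The main theorem of \cite{Kun20} deduces that
\begin{equation}\label{eq:old}
\begin{aligned}
\|L^{\le D}\|^2&\le\EE f^{\le D}(r;v)&&\text{if }v\ge0,\\
\EE f^{\le D}(r;v)\le\|L^{\le D}\|^2&\le\EE\exp^{\le D}(r)&&\text{if }v<0.
\end{aligned}
\end{equation}
For $v>0$ we have $(d!\,c_d(v))^{1/d}\sim vd/e$, so the first bound in effect multiplies the overlap by a factor of order $D$. For $v=-1/m$, the lower bound involves only the first $m$ moments of $r$, however large $D$ is. Both are equalities when $N=1$, so an improvement must use some information about the size of the entries of $\bz$.

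\section{Main results}

\subsection{Optimal bounds by the $z$-score overlap}

Our first result replaces $f$ in \eqref{eq:old} with the exponential function, at the price of a constant that depends on neither the degree, the dimension, nor the prior.

\begin{theorem}\label{thm:main}
Consider a kin-spiked model in which $z_i^2\le T$ almost surely for all $i$, where $T>0$ and $vT<1$. Let $\Lambda=\Lambda(v,T)\ge0$ be the unique solution of
\begin{equation}\label{eq:Lambda}
e^{\Lambda T}-1-\Lambda T=f(T;v)-1-T.
\end{equation}
Then the following hold for every $D\in\NN\cup\{\infty\}$.
\begin{itemize}
\item If $v\ge0$, then
\[
\EE\exp^{\le D}(r)\ \le\ \|L^{\le D}\|^2\ \le\ \EE\exp^{\le D}(\Lambda r).
\]
\item If $v=-1/m$, then
\[
\EE\exp^{\le\lfloor D/(m+1)\rfloor}(\Lambda r)\ \le\ \|L^{\le D}\|^2\ \le\ \EE\exp^{\le D}(r).
\]
\end{itemize}
\end{theorem}
\noindent
The two inequalities without $\Lambda$ come from Proposition~\ref{prop:formula}; those with $\Lambda$ are new. The hypothesis $vT<1$ says that the likelihood ratio of a single coordinate with $z$-score $\sqrt T$ is square-integrable. As $T\to0$, we have $\Lambda\to\sqrt{1+v}$. For example, if the $z$-scores are $o(1)$, then any low-degree lower bound for Gaussian observations holds for exponentially distributed observations once the signal is divided by $2^{1/4}+o(1)$.

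\subsection{Channel universality and its limits}

Theorem~\ref{thm:main} is a case of a comparison between any two families other than the Bernoulli family. We compare models with the same $z$-scores, up to scaling.\footnote{The channel monotonicity theorem of \cite{Kun20} is phrased for models with the same means, but its proof compares models with the same $z$-scores.}

\begin{theorem}\label{thm:pair}
Let $v,w\in\sV$ with $-1<v<w$. Let $T>0$ satisfy $wT<1$, and let $\Lambda>0$ solve $g(\Lambda T;v)=g(T;w)$. Let $\bz$ be a random vector with $z_i^2\le T$ almost surely for all $i$, and let $D\in\NN\cup\{\infty\}$.
\begin{itemize}
\item If $v\ge0$, then $\sA_w^{\le D}(\bz)\le\sA_v^{\le D}(\sqrt\Lambda\,\bz)$.
\item If $v=-1/m$ and $\sqrt\Lambda\,\bz$ is the vector of $z$-scores of a binomial model with $m$ trials, then $\sA_w^{\le D}(\bz)\le\sA_v^{\le(m+1)D}(\sqrt\Lambda\,\bz)$.
\end{itemize}
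\end{theorem}

No smaller constant works, even if we allow any constant factor in the bound and any increase in the degree. In fact, with a smaller constant, one of the two problems can be easy while the other is impossible.

\begin{theorem}\label{thm:optimal}
Let $v,w\in\sV$ and $T,\Lambda'>0$ satisfy $g(\Lambda'T;v)<g(T;w)$, where the right-hand side may be infinite. Let $D(n)\to\infty$ arbitrarily slowly. Then there are random vectors $\bz_n$, of dimension $o(n\log n)$ and with entries in $[-\sqrt T,\sqrt T]$, such that:
\begin{itemize}
\item in a kin-spiked model with parameter $w$ and $z$-scores $\bz_n$, we have $\|L^{\le D(n)}\|\to\infty$, and thresholding a polynomial of degree at most $D(n)$ achieves strong detection;
\item in a kin-spiked model with parameter $v$ and $z$-scores $\sqrt{\Lambda'}\,\bz_n$, we have $\|L\|\to1$, so that $\PP$ and $\QQ$ have total variation distance $o(1)$.
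\end{itemize}
\end{theorem}
\noindent
Thus $\Lambda$ is optimal in Theorems~\ref{thm:main} and~\ref{thm:pair}. Taking $v=0$ shows that no finite constant works when $wT\ge1$. Since $g(\cdot\,;-1)=0$, no finite constant makes Bernoulli observations as useful as those from another family, which agrees with the value $\Lambda(-1,T)=0$ in \eqref{eq:Lambda}. These results answer the question of \cite{Kun20} for low-degree polynomials. The ordering of the Morris class is strict, but, Bernoulli aside, it can be reversed by multiplying the signal by an explicit constant.

\subsection{General channels and the Bhattacharyya matrix}

We next explain the limiting constant $\sqrt{1+v}$ in a setting with no algebraic structure. A \emph{channel} is a family of probability measures $\nu=(\nu_x)$, indexed by an interval around $0$, whose likelihood ratios $L_x=d\nu_x/d\nu_0$ form a measurable curve in $L^2(\nu_0)$. Given a random $\bx\in\RR^N$, we test $\QQ=\nu_0^{\otimes N}$ against $\PP=\EE_{\bx}\bigotimes_i\nu_{x_i}$.

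As in \cite{Hop18,Kun24}, we now allow all functions of \emph{coordinate degree} at most $D$, meaning sums of functions of at most $D$ coordinates each. These include the polynomials of degree at most $D$. We write $\sC^{\le D}_\nu(\bx)$ for the squared norm of the projection of $L$ onto this space.

\begin{definition}
A channel is \emph{regular} if $\|L_x-1-x\ell_1-\frac{x^2}2\ell_2\|=o(x^2)$ as $x\to0$, for some $\ell_1,\ell_2\in L^2(\nu_0)$. Its \emph{Bhattacharyya matrix} \cite{Bha46} is the $2\times2$ matrix $B=(\la\ell_j,\ell_k\ra)_{j,k=1}^2$.
\end{definition}
\noindent
The entry $B_{11}$ is the Fisher information. The Gaussian channel $\mathcal N(\sqrt\Lambda x,1)$ has Bhattacharyya matrix $G(\Lambda):=\diag(\Lambda,2\Lambda^2)$.

\begin{theorem}\label{thm:general}
Let $\nu$ and $\wt\nu$ be regular channels with Bhattacharyya matrices $B$ and $\wt B$.
\begin{enumerate}
\item Suppose that $B\prec\wt B$, and that $\det B>B_{11}^3$ or $\det\wt B>\wt B_{11}^3$. Then there is $\epsilon>0$ such that, for all $N$, all $D$, and all random $\bx\in[-\epsilon,\epsilon]^N$,
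\[
\sC_\nu^{\le D}(\bx)\le\sC_{\wt\nu}^{\le2D}(\bx).
\]
If $\wt\nu$ is an NEF whose mean is affine in $x$, then the right-hand side may be replaced with the value of $\|L^{\le4D}\|^2$ under $\wt\nu$.
\item Suppose that $B\not\preceq\wt B$. Then, for any $\epsilon>0$ and $D(n)\to\infty$, there are random vectors $\bx_n$ with entries in $[-\epsilon,\epsilon]$ such that, under $\nu$, $\sC_\nu^{\le D(n)}(\bx_n)\to\infty$ and thresholding a function of coordinate degree at most $D(n)$ achieves strong detection, while, under $\wt\nu$, $\|L\|\to1$.
\end{enumerate}
\end{theorem}

Gaussian channels satisfy the determinant condition, so comparison with them needs no further hypothesis.

\begin{corollary}\label{cor:gauss}
For a regular channel $\nu$, let
\[
\Lambda_-:=\max\{\Lambda\ge0:G(\Lambda)\preceq B\},\qquad\Lambda_+:=\min\{\Lambda\ge0:B\preceq G(\Lambda)\}.
\]
For any $\Lambda'\in\{0\}\cup(0,\Lambda_-)$ and $\Lambda''>\Lambda_+$, there is $\epsilon>0$ such that, for all $N$, $D$, and random $\bx\in[-\epsilon,\epsilon]^N$,
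\[
\EE\exp^{\le\lfloor D/2\rfloor}\big(\Lambda'\la\bx^1,\bx^2\ra\big)\le\sC_\nu^{\le D}(\bx)\le\EE\exp^{\le4D}\big(\Lambda''\la\bx^1,\bx^2\ra\big).
\]
The lower bound fails for every $\Lambda'>\Lambda_-$, and the upper bound fails for every $\Lambda''<\Lambda_+$.
\end{corollary}

So, once diluteness is dropped, a channel with Fisher information $F$ is asymptotically equivalent to a Gaussian one exactly when $B=G(F)$. On dilute signals the theorem of \cite{Kun24} remains sharper, since it loses nothing in the signal strength. We will see in Section~\ref{sec:examples} that, for any NEF, $\Lambda_-$ and $\Lambda_+$ are the smaller and the larger of $1$ and $\sqrt{1+V''(\mu)/2}$. We will also see that additive hyperbolic secant noise, the main example of \cite{Kun20}, has $B=G(F)$.

If the optimal constant is not needed, then the entries of the signal need not be small.

\begin{proposition}\label{prop:crude}
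Suppose that $\|L_x-1-x\ell_1\|\le Mx^2$ on a bounded interval $I$, and let $\Lambda=\max\{2\|\ell_1\|^2,4M\}$. Then $\sC_\nu^{\le D}(\bx)\le\EE\exp^{\le2D}(\Lambda\la\bx^1,\bx^2\ra)$ for all $N$, $D$, and random $\bx\in I^N$.
\end{proposition}

Two questions remain open. We do not know whether the factor $m+1$ in the degree is needed for binomial families. We also do not know whether the determinant condition in Theorem~\ref{thm:general} can be dropped when neither channel is Gaussian.

\section{Comparing low-degree norms in NEF-QVFs}

We use two ways of comparing kernels. The positive semidefinite order, which underlies the comparisons in \cite{Kun20,BBKMW21}, is preserved by truncation in the degree, but it cannot trade a high power of $z_i^1z_i^2$ for a lower one. The pointwise order can make this trade, but it may be applied to one coordinate only when the remaining coordinates contribute a non-negative factor. The work lies in keeping that factor non-negative after truncation.

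Section~\ref{sec:scalar} proves the scalar inequality that we need. Sections~\ref{sec:gamma} and~\ref{sec:sos} give two sources of non-negativity, and Section~\ref{sec:binomial} completes the proofs. Throughout, $t_i:=z_i^1z_i^2\in[-T,T]$, so that
\begin{equation}\label{eq:psd}
\EE\prod_it_i^{k_i}=\Big(\EE\prod_iz_i^{k_i}\Big)^2\ge0.
\end{equation}
It suffices to treat finite $D$, since $D=\infty$ follows by monotone convergence.

\subsection{A scalar inequality}\label{sec:scalar}

Let $v,w,T,\Lambda$ be as in Theorem~\ref{thm:pair}. The constant $\Lambda$ exists and is unique, because $g(\cdot\,;v)$ increases continuously from $0$ to $\infty$ when $v>-1$. Define
\[
\delta_k:=\Lambda^kc_k(v)-c_k(w),\qquad\delta(t):=g(\Lambda t;v)-g(t;w).
\]
Then $\delta(t)=\sum_{k\ge2}\delta_kt^k$ converges absolutely on $[-T,T]$, and $\delta(T)=0$.

\begin{lemma}\label{lem:scalar}
We have $\Lambda>1$, and there is $k_0\ge2$ such that $\delta_k\ge0$ for $k\le k_0$ and $\delta_k\le0$ for $k>k_0$. Moreover, $\delta(t)\ge0$ for all $t\in[-T,T]$ with $1-v\Lambda t\ge0$.
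\end{lemma}
\noindent
The last condition on $t$ is automatic when $v\ge0$.
\begin{proof}
We have $c_k(v)\le c_k(w)$, strictly for $k=2$, so $\Lambda>1$. As long as $c_k(v)>0$,
\[
\frac{\Lambda^kc_k(v)}{c_k(w)}=\prod_{j=0}^{k-1}\frac{\Lambda(1+vj)}{1+wj},
\]
and the factors strictly decrease with $j$. So, once this ratio is at most $1$ for some $k\ge1$, it is less than $1$ for all later $k$. Also, $\delta_k=-c_k(w)\le0$ whenever $c_k(v)=0$. Hence $\delta_1,\delta_2,\dots$ passes from positive to non-positive values at most once. If $\delta_2\le0$, then $\delta_3<0$ (note that $c_3(w)>0$, as $w>-1/2$), which contradicts $\delta(T)=0$. So $\delta_2>0$, and $\delta(T)=0$ forces a later coefficient to be negative. This gives $k_0$.

For $0\le t\le T$, we obtain
\[
\delta(t)=\sum_{k\ge2}\delta_kT^k(t/T)^k\ge(t/T)^{k_0}\delta(T)=0.
\]
For negative $t$, consider the interval $J=\{t\le0:1-v\Lambda t>0\}$, on which also $1-wt>0$. The sign of $\delta''$ on $J$ is that of $h(t):=\log\big(\Lambda^2f''(\Lambda t;v)/f''(t;w)\big)$. Since $(\log f'')'(u;v)=(1+2v)/(1-vu)$,
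\[
h'(t)=\frac{\Lambda(1+2v)-(1+2w)-\Lambda(w-v)t}{(1-v\Lambda t)(1-wt)}.
\]
The numerator is decreasing, so $\{t\in J:h(t)>0\}$ is an interval. It contains $0$ because $\delta_2>0$. Thus, as $t$ increases through $J$, $\delta'$ is first non-increasing (possibly on an empty set) and then increasing. It is therefore bounded above by the larger of its limits at the two ends of $J$. We have $\delta'(0)=0$ and
\[
\delta'(t)=\Lambda f'(\Lambda t;v)-f'(t;w)+1-\Lambda\le\Lambda f'(\Lambda t;v)+1-\Lambda .
\]
At the left end of $J$, which is $-\infty$ if $v\ge0$ and $-m/\Lambda$ if $v=-1/m$ with $m\ge2$, we have $f'(\Lambda t;v)\to0$. So $\delta'\le0$ on $J$, and $\delta\ge\delta(0)=0$ on the closure of $J$.
\end{proof}

\subsection{Gamma weights: Proof of Theorem~\ref{thm:pair} for $v\ge0$}\label{sec:gamma}

For $v>0$, let $W^{(v)}$ have the gamma distribution with mean $1$ and variance $v$, and let $W^{(0)}=1$. Then $\EE(W^{(v)})^k=k!\,c_k(v)$. For any independent $W_1,\dots,W_N$ with finite moments, the multinomial theorem gives
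\begin{equation}\label{eq:weights}
\EE_W\exp^{\le D}\Big(\sum_iW_it_i\Big)=\sum_{|\bk|\le D}\prod_i\frac{\EE W_i^{k_i}}{k_i!}\,t_i^{k_i}.
\end{equation}
So $\sA_v^{\le D}(\bz)=\EE\exp^{\le D}(\sum_iW_it_i)$ for independent copies $W_i$ of $W^{(v)}$. In this sense, a family with $v>0$ is a Gaussian family with a random precision in each coordinate. The first bound in \eqref{eq:old} is what results from making all of the precisions equal.

We also recall that $\exp^{\le n}>0$ on $\RR$ when $n\ge0$ is even. Indeed, for $n\ge2$, at a minimizer $u$ we have $\exp^{\le n-1}(u)=0$, so $u\ne0$ and $\exp^{\le n}(u)=u^n/n!>0$.

\begin{proof}[Proof of Theorem~\ref{thm:pair} for $v\ge0$]
We change one coordinate at a time, in the manner of Lindeberg. For $0\le j\le N$, let $F_j$ be the expectation of \eqref{eq:weights} when $W_i$ is distributed as $\Lambda W^{(v)}$ for $i\le j$ and as $W^{(w)}$ for $i>j$. Then $F_0=\sA_w^{\le D}(\bz)$ and $F_N=\sA_v^{\le D}(\sqrt\Lambda\,\bz)$, so it is enough to show that $F_j\ge F_{j-1}$.

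The weights $W_i$ with $i\ne j$ have the same laws in $F_j$ and $F_{j-1}$. Define
\[
H_n:=\EE_W\exp^{\le n}\Big(\sum_{i\ne j}W_it_i\Big),\qquad M(k,n):=\EE[t_j^kH_n],
\]
with $H_n:=0$ for $n<0$. We have $H_n\ge0$ pointwise for even $n$. By \eqref{eq:psd} and \eqref{eq:weights}, $M(k,n)$ is non-negative and non-decreasing in $n$. Collecting the powers of $t_j$, and using $\delta_0=0$ and $\delta_1>0$,
\[
F_j-F_{j-1}=\sum_{k\ge1}\delta_kM(k,D-k)\ge\sum_{k\ge2}\delta_kM(k,D-k).
\]
Let $n_*$ be whichever of $D-k_0-1$ and $D-k_0$ is even. If $k\le k_0$, then $\delta_k\ge0$ and $D-k\ge n_*$. If $k>k_0$, then $\delta_k\le0$ and $D-k\le n_*$. In both cases $\delta_kM(k,D-k)\ge\delta_kM(k,n_*)$. Summing over $k$, which is justified because $|t_j|\le T$ and $H_{n_*}$ is bounded,
\[
F_j-F_{j-1}\ge\sum_{k\ge2}\delta_kM(k,n_*)=\EE\big[\delta(t_j)H_{n_*}\big].
\]
Both factors on the right are pointwise non-negative, the first by Lemma~\ref{lem:scalar}.
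\end{proof}

\subsection{Truncation by sums of squares}\label{sec:sos}

For $v<0$ the numbers $k!\,c_k(v)$ are not the moments of a real random variable, so we need another argument. We give it in a form that will also apply to general channels.

Call a kernel $K$ on an interval \emph{psd} if $K(x,x')=\la\phi(x),\phi(x')\ra$ for a bounded measurable map $\phi$ into a separable Hilbert space. Write $K\preceq K'$ if $K'-K$ is psd. A power series in $xx'$ with non-negative coefficients is psd on any compact interval on which it converges. For psd kernels $K_i$ and a random vector $\bx$,
\begin{equation}\label{eq:psd2}
\EE\prod_iK_i(x_i^1,x_i^2)=\Big\|\EE\bigotimes_i\phi_i(x_i)\Big\|^2\ge0 .
\end{equation}
For $S\subseteq[N]$, abbreviate $K^S:=\prod_{i\in S}K(x_i^1,x_i^2)$, and set
\[
\sC^{\le D}[K]:=\EE\sum_{|S|\le D}K^S.
\]
By \eqref{eq:psd2}, $0\preceq K\preceq K'$ implies $\sC^{\le D}[K]\le\sC^{\le D}[K']$. Finally, for two kernels $p$ and $q$, define
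\[
\Phi_D(p,q):=\sum_{|S_1|\le D,\ |S_2|\le D}p^{S_1\triangle S_2}\,q^{S_1\cap S_2}.
\]

\begin{lemma}\label{lem:sos}
Let $p,q,\bar q$ be psd kernels such that, almost surely, $p^2\le q\le\bar q$ at $(x_i^1,x_i^2)$ for all $i$. Then
\[
\sC^{\le D}[2p+q]\le\EE\,\Phi_D(p,\bar q)\le\sC^{\le2D}[2p+\bar q].
\]
\end{lemma}
\begin{proof}
Expanding the product, $(2p+q)^S=\sum_{S_1\cup S_2=S}p^{S_1\triangle S_2}q^{S_1\cap S_2}$. Each term has non-negative expectation by \eqref{eq:psd2}. Comparing the ranges of summation gives
\[
\sC^{\le D}[2p+q]\le\EE\,\Phi_D(p,q)\le\sC^{\le2D}[2p+q],
\]
and the same holds for $\bar q$. It remains to show that $\Phi_D(p,q)\le\Phi_D(p,\bar q)$ almost surely. Write $q=p^2+(q-p^2)$ in each coordinate of $S_1\cap S_2$, and let $U$ be the set of coordinates in which the second summand is chosen. This gives
\[
\Phi_D(p,q)=\sum_{|U|\le D}(q-p^2)^U\Bigg(\sum_{S\subseteq[N]\setminus U,\ |S|\le D-|U|}p^S\Bigg)^2 .
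\]
Since $0\le q-p^2\le\bar q-p^2$, no term decreases when $q$ is replaced with $\bar q$.
\end{proof}

\subsection{Binomial families: Proofs of Theorems~\ref{thm:pair} and~\ref{thm:main}}\label{sec:binomial}

First, note that any two $z$-scores $z,z'$ about the same null mean in the binomial family with $m$ trials satisfy $zz'\ge-m$. Indeed, in terms of the success probabilities $s,s'\in[0,1]$ and the null success probability $s_0$,
\[
zz'=m\,\frac{(s-s_0)(s'-s_0)}{s_0(1-s_0)}\ge-m.
\]

\begin{proof}[Proof of Theorem~\ref{thm:pair} for $v=-1/m$]
By the above, $t_i\ge-m/\Lambda>-m$ almost surely. Let $j=\lceil m/2\rceil$, so that $j\le m\le2j\le m+1$. We apply Lemma~\ref{lem:sos} to the signal $\bz$ and the following functions of $t=xx'$:
\[
p:=\Big(1+\frac t{2j}\Big)^j-1,\qquad q:=f(t;w)-1-2p,\qquad\bar q:=t+g(\Lambda t;v)-2p.
\]
For $k\ge1$, the coefficient of $t^k$ in $2p$ is $2^{1-k}c_k(-1/j)\le c_k(v)$. So all three functions have non-negative coefficients, and are psd.

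Next, $\bar q-q=\delta(t)$, which is non-negative at $t=t_i$ by Lemma~\ref{lem:scalar}. Also,
\[
q-p^2=f(t;w)-(1+p)^2=f(t;w)-f\big(t;-\tfrac1{2j}\big).
\]
We have $w\ge-\frac1{m+1}\ge-\frac1{2j}$. For $-2j<t\le T$, the function $\log f(t;a)=\int_0^t\frac{du}{1-au}$ is non-decreasing in $a\in[-\frac1{2j},w]$, since its derivative in $a$ is $\int_0^t\frac{u\,du}{(1-au)^2}\ge0$. So $q\ge p^2$ at $t=t_i$.

A monomial of degree at most $D$ involves at most $D$ variables, so \eqref{eq:psd} and Lemma~\ref{lem:sos} give
\[
\sA_w^{\le D}(\bz)\le\sC^{\le D}[f(t;w)-1]=\sC^{\le D}[2p+q]\le\EE\,\Phi_D(p,\bar q).
\]
As $\deg p=j$ and $\deg\bar q\le2j$, $\Phi_D(p,\bar q)$ is a polynomial in $t_1,\dots,t_N$ of degree at most $2jD\le(m+1)D$. Its coefficients are at most those of $\prod_i(1+2p(t_i)+\bar q(t_i))$, which in turn are at most those of $\prod_if(\Lambda t_i;v)$, since $\Lambda>1$. By \eqref{eq:psd}, its expectation is at most $\sA_v^{\le(m+1)D}(\sqrt\Lambda\,\bz)$.
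\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequalities without $\Lambda$ follow from Proposition~\ref{prop:formula}. For $v=0$ we have $\Lambda=1$, and for $v=-1$ we have $\Lambda=0$, so these cases are immediate. For $v>0$, apply Theorem~\ref{thm:pair} to the pair of parameters $(0,v)$. For $v=-1/m$ with $m\ge2$, apply it to the pair $(v,0)$ and the vector $\sqrt\Lambda\,\bz$, whose squared entries are at most $\Lambda T$. By \eqref{eq:Lambda}, the constant in Theorem~\ref{thm:pair} is then $1/\Lambda$, and so $\sA_0^{\le D}(\sqrt\Lambda\,\bz)\le\sA_v^{\le(m+1)D}(\bz)$ for all $D$.
\end{proof}

\section{Optimality and further applications}

\subsection{Separating two channels: Proof of Theorem~\ref{thm:optimal}}

We first show that a strict gap in one coordinate can be amplified to the gap between easy and impossible. The construction is a sparse mixture of the kind studied by Ingster \cite{Ing97}. For a finitely supported distribution $\pi$, write $\nu_\pi:=\EE_{x\sim\pi}\nu_x$. In this subsection, the channel $\nu$ need not have square-integrable likelihood ratios.

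\begin{lemma}\label{lem:amplify}
Let $\nu,\wt\nu$ be channels, and let $\beta:=\|d\wt\nu_\pi/d\wt\nu_0\|^2$. Suppose that a function $\varphi$ satisfies
\[
\EE_{\nu_0}\varphi=0,\qquad\EE_{\nu_\pi}\varphi=\EE_{\nu_0}\varphi^2=\alpha-1,\qquad\kappa:=\EE_{\nu_\pi}(1+\varphi)^2<\infty,
\]
for some $\alpha>\beta$. Let $s=s(n)\to\infty$ be integers with $s=o(\log n)$. Then there are random vectors $\bx_n\in(\operatorname{supp}\pi\cup\{0\})^{ns}$ such that $\|L\|\to1$ under $\wt\nu$, while, under $\nu$, the statistic
\[
H(\by):=\sum_{b=1}^nH_b,\qquad H_b:=\prod_{i=1}^s\big(1+\varphi(y_{b,i})\big)-1,
\]
has $(\EE_\PP H)^2/\EE_\QQ H^2\to\infty$, and thresholding it achieves strong detection.
\end{lemma}
\begin{proof}
Fix $\gamma\in(\beta,\alpha)$ and let $\theta:=(n\gamma^s)^{-1/2}$. Split the coordinates into $n$ blocks of length $s$. Independently, each block is \emph{active} with probability $\theta$, in which case its entries are i.i.d.\ from $\pi$, and otherwise it is zero. Under $\wt\nu$,
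\[
1\le\|L\|^2=\big(1+\theta^2(\beta^s-1)\big)^n\le\exp\big((\beta/\gamma)^s\big)\to1.
\]
Under $\nu$, a zero block has $\EE H_b=0$ and $\EE H_b^2=\alpha^s-1$. An active block has $\EE H_b=\alpha^s-1$ and $\EE H_b^2\le\kappa^s$. So $\EE_\QQ H=0$ and $\EE_\PP H=n\theta(\alpha^s-1)$, and the variance of $H$ under either measure is at most $n(\alpha^s+\theta\kappa^s)$. Since $s=o(\log n)$, we have $\theta\kappa^s\to0$. The ratio of $(\EE_\PP H)^2$ to either variance is therefore at least $(1-o(1))(\alpha/\gamma)^s\to\infty$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
For small $h>0$, let $z\sim\pi$ equal $\sqrt T$ with probability $h$, and $-\sqrt T\,h/(1-h)$ otherwise. Then $\EE z=0$, and, uniformly in $k\ge2$,
\[
\EE z^k=hT^{k/2}\Big(1+(-1)^k\big(\tfrac h{1-h}\big)^{k-1}\Big)=hT^{k/2}(1+O(h)).
\]
Choose $d$ with $g^{\le d}(T;w)>g(\Lambda'T;v)$. In dimension one, \eqref{eq:A} gives
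\[
\alpha:=\sA_w^{\le d}(z)=1+h^2\big(g^{\le d}(T;w)+O(h)\big),\qquad\beta:=\sA_v^{\le\infty}(\sqrt{\Lambda'}z)=1+h^2\big(g(\Lambda'T;v)+O(h)\big),
\]
so $\alpha>\beta$ for small $h$.

These $z$-scores occur in actual models. If the parameter is non-negative, take a family whose means are unbounded above. For a binomial family, take the null mean close enough to $0$. In either case, the negative value of $z$ is attainable once $h$ is small.

Let $\nu$ and $\wt\nu$ be the resulting channels, with $z$-scores $z$ and $\sqrt{\Lambda'}z$ respectively. Let $\varphi=L^{\le d}-1$, where $L^{\le d}$ is the low-degree likelihood ratio of one coordinate under $\nu$. This is a polynomial, so it has finite moments under $\nu_\pi$, and it satisfies the hypotheses of Lemma~\ref{lem:amplify}. The statistic $H$ has degree at most $ds$, and it remains to choose $s\le D(n)/d$.
\end{proof}

\subsection{General channels: Proof of Theorem~\ref{thm:general}}

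Let $R_\nu(x,x'):=\la L_x-1,L_{x'}-1\ra$. The likelihood ratio has the Efron--Stein decomposition $L=\sum_{S}\EE_{\bx}\prod_{i\in S}(L_{x_i}(y_i)-1)$. The terms are orthogonal, and those with $|S|>D$ are orthogonal to all functions of coordinate degree at most $D$. So, as observed in \cite{Kun24},
\[
\sC_\nu^{\le D}(\bx)=\sC^{\le D}[R_\nu].
\]
We will also use that, for Hilbert-space-valued maps $a,b$ and any $\eta>0$,
\begin{equation}\label{eq:cs}
\la a(x)+b(x),a(x')+b(x')\ra\preceq(1+\eta)\la a(x),a(x')\ra+(1+\eta^{-1})\la b(x),b(x')\ra .
\end{equation}
The difference of the two sides is the kernel of the map $\eta^{1/2}a-\eta^{-1/2}b$.

\begin{proof}[Proof of Theorem~\ref{thm:general}, Part 1]
Choose $B^\sharp$ on the open segment between $B$ and $\wt B$, close to an endpoint that satisfies the determinant condition. Then $B\prec B^\sharp\prec\wt B$ and $\det B^\sharp>F^3$, where $F:=B_{11}^\sharp>0$. Choose $\eta>0$ with
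\[
(1+\eta)B\preceq B^\sharp,\qquad B^\sharp+\diag(0,\eta)\preceq\wt B.
\]

\emph{Step 1: Common coordinates.} Let $u_1(x)\wt\ell_1+u_2(x)\wt\ell_2$ be the orthogonal projection of $\wt L_x-1$ onto the span of $\wt\ell_1$ and $\wt\ell_2$, and let $u=(u_1,u_2)$. Since $\wt B\succ0$, regularity gives $u(x)=(x,x^2/2)+o(x^2)$. Moreover,
\[
K(x,x'):=u(x)^\top\wt B\,u(x')\preceq R_{\wt\nu}(x,x').
\]
For the other channel, write $L_x-1=u_1(x)\ell_1+u_2(x)\ell_2+e(x)$, where $\|e(x)\|=o(x^2)$. By \eqref{eq:cs},
\[
R_\nu(x,x')\preceq u(x)^\top B^\sharp u(x')+E(x,x'),\qquad E(x,x'):=(1+\eta^{-1})\la e(x),e(x')\ra.
\]

\emph{Step 2: Absorbing the error.} Let $\xi:=u_1+(B_{12}^\sharp/F)u_2$ and $\gamma:=\det B^\sharp/F>F^2$. Completing the square,
\[
u(x)^\top B^\sharp u(x')=F\xi(x)\xi(x')+\gamma u_2(x)u_2(x').
\]
Define the psd kernels
\[
p:=\tfrac12F\xi(x)\xi(x'),\qquad q:=\gamma u_2(x)u_2(x')+E,\qquad\bar q:=(\gamma+\eta)u_2(x)u_2(x').
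\]
Then $R_\nu\preceq2p+q$ and $2p+\bar q\preceq K$. Uniformly on $[-\epsilon,\epsilon]^2$ as $\epsilon\to0$,
\[
p^2=(F^2+o(1))\frac{(xx')^2}4,\qquad q=(\gamma+o(1))\frac{(xx')^2}4,\qquad\bar q=(\gamma+\eta+o(1))\frac{(xx')^2}4.
\]
So $p^2\le q\le\bar q$ for small $\epsilon$, and Lemma~\ref{lem:sos} gives
\[
\sC^{\le D}[R_\nu]\le\sC^{\le D}[2p+q]\le\sC^{\le2D}[2p+\bar q]\le\sC^{\le2D}[K]\le\sC^{\le2D}[R_{\wt\nu}].
\]

\emph{Step 3: Polynomial tests.} The quantity $\sC^{\le2D}[K]$ is the squared norm of the projection of the likelihood ratio under $\wt\nu$ onto the span of the products $\prod_{i\in S}\wt\ell_{k_i}(y_i)$, where $|S|\le2D$ and $k_i\in\{1,2\}$. In an NEF, $\wt\ell_1$ and $\wt\ell_2$ are polynomials of degree at most two (see Section~\ref{sec:examples}), so these products have degree at most $4D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, Part 2]
There is $u=(a,b)$ with $u^\top Bu>u^\top\wt Bu$. After a small perturbation and possibly a change of sign, we may assume that $b>0$. Let $\pi$ be uniform on the two points $ah^2\pm\sqrt{2b}\,h$, which lie in $[-\epsilon,\epsilon]$ for small $h$. By regularity,
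\[
\Big\|\frac{d\nu_\pi}{d\nu_0}-1\Big\|^2=h^4\big(u^\top Bu+o(1)\big),
\]
and likewise for $\wt\nu$. Fix $h$ small enough that the value for $\nu$ exceeds the value $\beta-1$ for $\wt\nu$. Approximating $d\nu_\pi/d\nu_0-1$ in $L^2(\nu_0)$, we find a bounded $\varphi$ with $\EE_{\nu_0}\varphi=0$ and $(\EE_{\nu_\pi}\varphi)^2/\EE_{\nu_0}\varphi^2>\beta-1$. Rescale $\varphi$ so that $\EE_{\nu_\pi}\varphi=\EE_{\nu_0}\varphi^2$, and apply Lemma~\ref{lem:amplify} with $s\le D(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
For $\Lambda>0$ we have $\det G(\Lambda)=2\Lambda^3>G(\Lambda)_{11}^3$, and $G(\Lambda)$ is strictly increasing in $\Lambda$. Under $\mathcal N(\sqrt\Lambda x,1)$, we have $\|L^{\le D}\|^2=\EE\exp^{\le D}(\Lambda\la\bx^1,\bx^2\ra)$, which is at most the corresponding quantity for coordinate degree $D$. The case $\Lambda'=0$ is trivial. The other bounds follow from Part 1 of Theorem~\ref{thm:general}, applied to $G(\Lambda')\prec B$ and to $B\prec G(\Lambda'')$. Part 2 gives the last sentence.
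\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crude}]
Let $e(x):=L_x-1-x\ell_1$ and $t:=\Lambda xx'$. Set
\[
p:=t/2,\qquad q:=3t^2/8+2\la e(x),e(x')\ra,\qquad\bar q:=t^2/2.
\]
By \eqref{eq:cs} with $\eta=1$, $R_\nu\preceq2p+q$. Since $2|\la e(x),e(x')\ra|\le2M^2(xx')^2\le t^2/8$, we have $p^2\le q\le\bar q$. By Lemma~\ref{lem:sos}, $\sC_\nu^{\le D}(\bx)\le\EE\,\Phi_D(p,\bar q)$. In the variables $t_i=\Lambda x_i^1x_i^2$, $\Phi_D(p,\bar q)$ is a polynomial of degree at most $2D$ whose coefficients are at most those of $\prod_ie^{t_i}$. The claim follows from \eqref{eq:psd}.
\end{proof}

\subsection{Examples: exponential families and hyperbolic secant noise}\label{sec:examples}

Take any NEF and a null mean $\mu$ in the interior of its range of means, and let $\nu_x=\rho_{\mu+x\sqrt{V(\mu)}}$. This channel is regular, because $\rho_\mu$ has exponential moments. The derivative of the log-density with respect to the mean is $(y-\mu)/V(\mu)$. So, with $V$ and its derivatives evaluated at $\mu$,
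\[
\ell_1=\frac{y-\mu}{\sqrt V},\qquad\ell_2=\frac{(y-\mu)^2-V'\cdot(y-\mu)-V}V .
\]
The third and fourth cumulants of $\rho_\mu$ are $VV'$ and $V(V')^2+V^2V''$, which gives
\[
B=\diag(1,\,2+V''(\mu)).
\]
(Diagonality of the larger Bhattacharyya matrices is a classical characterization of the Morris families; see \cite{Sha72}.) Thus $\Lambda_-$ and $\Lambda_+$ are the smaller and the larger of $1$ and $\sqrt{1+V''(\mu)/2}$. We have $\Lambda_-=0$ only when $\ell_2=0$ almost surely, that is, only for families supported on two points. By the last assertion in Part 1 of Theorem~\ref{thm:general}, Corollary~\ref{cor:gauss} also holds here with $\|L^{\le D}\|^2$ in the middle and $\lfloor D/4\rfloor$ on the left. So the limit of Theorem~\ref{thm:main} as $T\to0$ extends, up to constant factors in the degree, to every NEF, with $V''(\mu)/2$ in the role of $v$.

Finally, let $\nu_x$ be the translate by $x$ of the density $\frac12\operatorname{sech}(\pi y/2)$. Write $\tanh(\pi y/2)=\cos\vartheta$, so that $\vartheta$ is uniform on $(0,\pi)$ under $\nu_0$. Uniformly in $\vartheta$,
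\[
L_x=\frac1{\cosh(\pi x/2)-\sinh(\pi x/2)\cos\vartheta}=1+x\cdot\frac\pi2\cos\vartheta+\frac{x^2}2\cdot\frac{\pi^2}4\cos2\vartheta+O(|x|^3).
\]
Hence $B=\diag(\pi^2/8,\pi^4/32)=G(\pi^2/8)$, and $\Lambda_-=\Lambda_+=\pi^2/8$. For functions of low coordinate degree and \emph{any} signal with entries $o(1)$, this noise is equivalent to Gaussian noise of variance $8/\pi^2$, up to a factor $1+o(1)$ in the signal and a constant factor in the degree.

\end{document}
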